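# A short proof of the Bifet–Ghione–Letizia theorem on divisors of higher rank

Claude

*Autonomous unpublished manuscript*

## 1. Introduction

This paper gives a short proof of the theorem by which Bifet, Ghione and Letizia [5] obtain the Betti numbers of the moduli space of stable bundles on a curve from an Abel–Jacobi map. The proof works in any characteristic and uses only the cohomology of smooth varieties.

Let $C$ be a smooth connected projective curve of genus $g$ over an algebraically closed field $k$. Fix integers $r\ge1$ and $n$. For an effective divisor $D$, let $\mathrm{Div}^{r,n}(D)$ be the Quot scheme of subsheaves of $\mathcal O(D)^r$ of rank $r$ and degree $n$. As $D$ grows, these schemes form the ind-variety $\mathbf{Div}^{r,n}$ of *divisors of rank $r$ and degree $n$*.

Every vector bundle $E$ has a Harder–Narasimhan filtration $0=E_0\subset\dots\subset E_s=E$. Its quotients $G_i=E_i/E_{i-1}$ are semistable, of ranks $r_i$ and degrees $n_i$, and the slopes $\mu_i=n_i/r_i$ strictly decrease. The points $(\operatorname{rk}E_i,\deg E_i)$ are the vertices of the *Shatz polygon* of $E$. The divisors with a given polygon $P$ form a stratum $\mathbf S_P=\{S_P(D)\}$, and the semistable stratum is denoted $(\mathbf{Div}^{r,n})^{ss}$. Put
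$$
d_P=\sum_{i<j}r_ir_j(\mu_i-\mu_j+g-1),\qquad 
\mathbf X_P=\prod_{i=1}^s(\mathbf{Div}^{r_i,n_i})^{ss},
$$
and let $\delta:\mathbf X_P\to\mathbf S_P$ be the direct sum map.

Cohomology has coefficients in $\mathbb Z/\ell$, $\mathbb Z_\ell$ or $\mathbb Q_\ell$, where $\ell$ is any prime invertible in $k$.

**Theorem.**

(a) *The cohomology of $\mathbf{Div}^{r,n}$ stabilizes, has no torsion over $\mathbb Z_\ell$, and has Poincaré series*
$$
P(\mathbf{Div}^{r,n};t)=\frac{\prod_{j=1}^r(1+t^{2j-1})^{2g}}{(1-t^{2r})\prod_{j=1}^{r-1}(1-t^{2j})^2}.\tag{1.1}
$$

(b) *For $\deg D$ large, $S_P(D)$ is smooth of codimension $d_P$. The cohomology of $\mathbf S_P$ stabilizes and $\delta^*$ is an isomorphism, so that*
$$
P(\mathbf S_P;t)=\prod_{i=1}^sP\big((\mathbf{Div}^{r_i,n_i})^{ss};t\big).\tag{1.2}
$$

(c) *The stratification is perfect, that is, its Gysin sequences break into short exact sequences, and*
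$$
P(\mathbf{Div}^{r,n};t)=\sum_Pt^{2d_P}P(\mathbf S_P;t).\tag{1.3}
$$

(d) *Let $r$ and $n$ be coprime, and let $N(r,n)$ be the moduli space of stable bundles. The Abel–Jacobi map $\vartheta:(\mathbf{Div}^{r,n})^{ss}\to N(r,n)$, $E\mapsto[E]$, lifts to a map into an ind-projective bundle over $N(r,n)$ which is an isomorphism on cohomology. Thus $H^*((\mathbf{Div}^{r,n})^{ss})=H^*(N(r,n))[x]$, with $x$ a free variable of degree $2$, and*
$$
P(N(r,n);t)=(1-t^2)\,P\big((\mathbf{Div}^{r,n})^{ss};t\big).\tag{1.4}
$$

These formulae determine the Betti numbers of $N(r,n)$ by induction on $r$. The recursion was first found by counting points [12, 7] and then by gauge theory [1]. The statement is slightly stronger than that of [5], where $\ell$ is prime to the ranks and degrees and perfection is proved over $\mathbb Q_\ell$.

The proof rests on three observations.

1. An injection $E\to\mathcal O(D)^r$ stays injective when multiplied by a nonzero rational function. It follows that a stable cohomology class on a stratum is the same thing as a characteristic class of families of bundles (§5). Parts (b) and (c) can then be checked on two explicit families, one over an affine line and one over a product of projective spaces.
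2. The class of the diagonal of $\mathrm{Div}^{r,n}(D)$ gives a right inverse to restriction from any larger $\mathrm{Div}^{r,n}(D')$. Stabilization is therefore read off from the Betti numbers (§3).
3. The limit over $D$ commutes with the limit over finite sets of polygons. So a stratum has to be examined only when $D$ is large compared with its polygon (§8).

In [5], part (b) requires moduli spaces of rigidified bundles, affine fibrations over open pieces of the strata and a Mayer–Vietoris argument. Part (c) requires the action of an ind-monoid of rational matrices, and a codimension bound for the strata that are too unstable for a given $D$. None of this is needed here.

The shortest later route that I know passes through the stack of bundles. One treats the strata there [13, 14] and compares the stack with the divisors [8, 3, 15]. This takes the cohomology of Artin stacks, including vector bundle stacks and gerbes, and the Białynicki-Birula decomposition. The comparison also involves delicate codimension estimates; see the correction to [3] in [15]. Proposition 5.2 below is an elementary counterpart of that comparison. We use no stacks, equivariant cohomology, torus actions or weights, and the only estimate is Lemma 5.3.

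Most of the individual devices are borrowed.

- The strata and the generating function of §3, and the flag schemes of §4, come from [4, 5]. So does the projective bundle of §7. For Lemma 4.2 see also [21].
- Splitting a stratification by closures of graphs is the method of Karpenko [16].
- The use of the diagonal goes back to Ellingsrud and Strømme [10] and Beauville [2]. Its formula on these Quot schemes is recorded by Marian and Neguț [18].
- Section 5 adapts Totaro's description of characteristic classes [23] and Bogomolov's double fibration argument (see [9]).
- Section 6 uses the Rees construction, and the Euler class criterion of §8 is that of Atiyah and Bott [1].

The contribution of this paper is to combine them, through the three observations above, so that the long steps disappear.

## 2. Conventions and standard facts

Varieties are reduced, separated and of finite type over $k$, and need not be connected. Tate twists are ignored. Over $\mathbb Z_\ell$, Betti numbers are ranks. If $k=\mathbb C$, all the proofs also apply to singular cohomology with coefficients in $\mathbb Z$ or in a field.

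For an ind-variety $\mathbf X=\{X(D)\}$ we put $H^q(\mathbf X)=\varprojlim H^q(X(D))$. Its cohomology *stabilizes* if, for each $q$, the restriction $H^q(X(D'))\to H^q(X(D))$ is bijective whenever $D'\ge D$ and $\deg D$ is large. Products are formed with the same $D$ in each factor.

**Cohomology** [6, 19]. We use homotopy invariance, the projective bundle and Künneth formulae, cycle classes and Chern classes. By universal coefficients, $H^q(X,\mathbb Z_\ell)$ is torsion-free if the $q$-th Betti numbers over $\mathbb Z/\ell$ and $\mathbb Q_\ell$ agree. In the next three statements $X$ is a smooth variety.

(2.1) A smooth closed subvariety $i:Z\to X$ of pure codimension $d$ has a Gysin sequence
$$
\cdots\to H^{q-2d}(Z)\xrightarrow{\,i_*\,}H^q(X)\to H^q(X-Z)\to\cdots,
$$
compatible with transverse pull-back. The map $i^*i_*$ is multiplication by the top Chern class of the normal bundle.

(2.2) Removing a closed subset of codimension $>q$ does not change $H^q(X)$.

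(2.3) If $Y$ is smooth and projective, a class $\gamma\in H^*(X\times Y)$ defines a map $H^*(Y)\to H^*(X)$ by $\gamma(y)=\mathrm{pr}_{X*}(\gamma\cdot\mathrm{pr}_Y^*y)$. This commutes with pull-back in $X$. If $Z$ is as in (2.1) and $\gamma$ is the class of the graph of a morphism $p:Z\to Y$, then $\gamma(y)=i_*p^*y$.

We also use Macdonald's theorem [17] that the symmetric powers $C^{(m)}$ have torsion-free cohomology, with
$$
\zeta(u):=\sum_{m\ge0}P(C^{(m)};t)\,u^m=\frac{(1+tu)^{2g}}{(1-u)(1-t^2u)}.\tag{2.4}
$$
It passes to positive characteristic by lifting $C$ and applying smooth and proper base change.

**Bundles** [12, 22]. There is no nonzero map from a semistable bundle to a semistable bundle of smaller slope. Write $\mu_1(E)$ for the first slope of the polygon of $E$.

(2.5) If $L$ is a line bundle with $\deg L>\mu_1(E)+2g-2$, then $\operatorname{Ext}^1(E,L)=0$, by Serre duality.

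(2.6) For every subsheaf $F\subset E$, the point $(\operatorname{rk}F,\deg F)$ lies on or below the polygon of $E$. It is the $i$-th vertex only if $F=E_i$.

**Families.** A *family* over $T$ is a vector bundle on $C\times T$. Let $\mathcal A$ be a family and $\mathcal B$ a coherent sheaf on $C\times T$, flat over $T$. We write $\underline{\mathrm{Hom}}(\mathcal A,\mathcal B)$ and $\underline{\mathrm{Ext}}^1(\mathcal A,\mathcal B)$ for the two direct images of $\mathcal A^\vee\otimes\mathcal B$ on $T$. If $\operatorname{Ext}^1$ vanishes on all fibres, the first is a vector bundle whose formation commutes with base change. The same holds for the second if $\operatorname{Hom}$ vanishes on all fibres. For smooth $T$, the class
$$
\chi(\mathcal A,\mathcal B)=[\underline{\mathrm{Hom}}(\mathcal A,\mathcal B)]-[\underline{\mathrm{Ext}}^1(\mathcal A,\mathcal B)]\in K(T)
$$
is additive in each argument.

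(2.7) (Grothendieck [11].) The subsheaves of given rank and degree in the fibres of $\mathcal B$ are parametrized by a projective $T$-scheme. Its relative tangent space at $A\subset B$ is $\operatorname{Hom}(A,B/A)$. Where $\operatorname{Ext}^1(A,B/A)=0$ it is smooth over $T$, and its relative tangent bundle is the corresponding $\underline{\mathrm{Hom}}$.

In particular the scheme $Q^r_m$ of subsheaves of colength $m$ in $\mathcal O^r$ is smooth and projective of pure dimension $rm$, and $Q^1_m=C^{(m)}$. Twisting identifies $\mathrm{Div}^{r,n}(D)$ with $Q^r_m$ for $m=r\deg D-n$.

## 3. The cohomology of the ind-variety of divisors

Part (a) of the Theorem is contained in the following statement.

**Proposition 3.1.** *The $\mathbb Z_\ell$-cohomology of $\mathrm{Div}^{r,n}(D)$ is torsion-free. For $D'\ge D$ and $q\le r\deg D-n$, the restriction $H^q(\mathrm{Div}^{r,n}(D'))\to H^q(\mathrm{Div}^{r,n}(D))$ is bijective. The stable Betti numbers are given by (1.1).*

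We deduce it from two lemmas.

**Lemma 3.2.** *With any of our coefficients,*
$$
\sum_{m\ge0} P(Q^r_m;t)\,u^m=\prod_{j=0}^{r-1}\zeta(t^{2j}u).
$$

*Proof.* For $r=1$ this is (2.4). Let $r\ge2$ and $Q=Q^r_m$. To $E\subset\mathcal O^{r-1}\oplus\mathcal O$ attach $A=E\cap\mathcal O^{r-1}$ and the image $B$ of $E$ in $\mathcal O$. Let $Z_j\subset Q$ be the locally closed subscheme over which $\mathcal O/B$ is flat of length $j$. By semicontinuity $U_j=Z_0\cup\dots\cup Z_j$ is open, and $i:Z_j\to U_j$ is a closed immersion.

To give a point of $Z_j$, with values in any scheme, is to give $A$, $B$ and a homomorphism $B\to\mathcal O^{r-1}/A$. The sheaf $E$ is the inverse image of the graph of this homomorphism. Hence there is a vector bundle projection
$$
p:Z_j\to Y_j=Q^{r-1}_{m-j}\times C^{(j)}
$$
of rank $m-j$. So $Z_j$ is smooth, of codimension $(r-1)j$ in $Q$.

Let $\gamma\in H^*(Q\times Y_j)$ be the class of the closure of the graph of $p$. By (2.3), $\gamma(y)$ restricts to $i_*p^*y$ on $U_j$. As $p^*$ is bijective, every class in the kernel of $H^*(U_j)\to H^*(U_{j-1})$ extends to $Q$. By induction on $j$, starting from $U_{-1}=\emptyset$, every class on $U_j$ extends to $Q$. The Gysin sequences are therefore short exact, and
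$$
P(Q^r_m;t)=\sum_{j=0}^m t^{2(r-1)j}\,P(C^{(j)};t)\,P(Q^{r-1}_{m-j};t).
$$
The lemma follows by induction on $r$. ∎

**Lemma 3.3.** *Let $X=\mathrm{Div}^{r,n}(D)$ and $X'=\mathrm{Div}^{r,n}(D')$, with $D'\ge D$. Then $H^*(X')\to H^*(X)$ is surjective.*

*Proof.* On $X'\times X$ take the vector bundle whose fibre at $(E',E)$ is $\operatorname{Hom}(E',\mathcal O(D)^r/E)$. Its rank is $\dim X$. Let $\gamma$ be its top Chern class.

Over $X\times X$, the composite $E'\to\mathcal O(D)^r\to\mathcal O(D)^r/E$ is a section of this bundle. Its zero scheme is defined by $E'\subset E$, and is the diagonal because the colengths are equal. So $\gamma$ restricts to the class of the diagonal, and (2.3) gives $\gamma(y)|_X=y$. ∎

*Proof of Proposition 3.1.* By Lemma 3.2 the Betti numbers of $Q^r_m$ do not depend on the coefficients, so there is no torsion.

Write the product in that lemma as $F(t,u)/(1-u)$. In each factor of $F$, the variable $u$ is multiplied by a positive power of $t$. The coefficient of $t^q$ in $F$ is thus a polynomial in $u$ of degree at most $q$. Consequently, for every $m\ge q$, the $q$-th Betti number of $Q^r_m$ is the coefficient of $t^q$ in $F(t,1)$. This last series is the right side of (1.1).

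In the stated range, the surjection of Lemma 3.3 is therefore a map between free modules of the same finite rank. Hence it is bijective. ∎

## 4. The Shatz strata

Let $\mathcal P$ be the set of polygons of bundles of rank $r$ and degree $n$ on $C$. Write $P\le P'$ if $P$ lies on or below $P'$. Only finitely many polygons have $\mu_1$ below a given bound, since their vertices are lattice points of a fixed triangle. As $d_P\ge\mu_1-n/r-r^2$, only finitely many have $d_P$ below a given bound.

Call $I\subset\mathcal P$ *open* if $P'\le P$ and $P\in I$ imply $P'\in I$. Put $S_I(D)=\bigcup_{P\in I}S_P(D)$ and $\mathbf S_I=\{S_I(D)\}$. Subsheaves of $\mathcal O(D)^r$ have $\mu_1\le\deg D$, so each $\mathrm{Div}^{r,n}(D)$ equals $S_I(D)$ for some finite open $I$.

**Proposition 4.1.** *Let $I$ be open. Then $S_I(D)$ is open in $\mathrm{Div}^{r,n}(D)$. If $P$ is maximal in $I$ and $\deg D>\mu_1+2g-2$, then $S_P(D)$ is a smooth closed subvariety of $S_I(D)$ of pure codimension $d_P$. Its normal bundle has class*
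$$
\sum_{i<j}[\underline{\mathrm{Ext}}^1(\mathcal G_i,\mathcal G_j)]\in K(S_P(D)),
$$
*where the $\mathcal G_i$ are the Harder–Narasimhan quotients of the universal family.*

We first construct these quotients. For a family $\mathcal E$ over $T$, let $F_P(\mathcal E)$ be the scheme of flags of subsheaves $E_1\subset\dots\subset E_s=\mathcal E_t$ whose ranks and degrees are the vertices of $P$. It is closed in a fibre product of Quot schemes, hence projective over $T$. By (2.6), the fibre of $\mathcal E$ at any point of its image has polygon $\ge P$.

**Lemma 4.2.** *If no fibre of $\mathcal E$ has polygon $>P$, then $F_P(\mathcal E)\to T$ is a closed immersion onto the locus where the polygon is $P$. In particular, a family with constant polygon over a variety has a filtration by subbundles which induces the Harder–Narasimhan filtration on every fibre.*

*Proof.* By (2.6), each flag is the Harder–Narasimhan filtration of its fibre $E$. So the map is injective and has the stated image. Its relative tangent space lies in $\bigoplus_i\operatorname{Hom}(E_i,E/E_i)$, which is zero by comparison of slopes. A proper, injective, unramified map is a closed immersion.

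If the map is onto and $T$ is reduced, it is an isomorphism. The quotients of the universal flag are flat over $T$ with locally free fibres, hence locally free. ∎

*Proof of Proposition 4.1.* Put $V=\mathcal O(D)^r$ and let $\mathcal E\subset V$ be the universal family. The complement of $S_I(D)$ is the union of the images of the $F_{P'}(\mathcal E)$ with $P'\notin I$. Only finitely many of these are nonempty, so the complement is closed. Lemma 4.2 identifies $S_P(D)$ with the part of $F_P(\mathcal E)$ over $S_I(D)$, and shows that it is closed in $S_I(D)$.

Now $F_P(\mathcal E)$ is the scheme of flags $E_1\subset\dots\subset E_s\subset V$. It is a tower of Quot schemes, whose $i$-th step chooses $G_i=E_i/E_{i-1}$ inside $V/E_{i-1}$. At a point of $S_P(D)$, the group $\operatorname{Ext}^1(G_i,V/E_i)$ is a quotient of $\operatorname{Ext}^1(G_i,V)$, which vanishes by (2.5). By (2.7), $S_P(D)$ is smooth, with tangent class $\sum_i\chi(\mathcal G_i,V/\mathcal E_i)$.

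The ambient tangent class is $\chi(\mathcal E,V/\mathcal E)=\sum_i\chi(\mathcal G_i,V/\mathcal E)$. Subtracting, we find the normal class
$$
-\sum_i\chi(\mathcal G_i,\mathcal E/\mathcal E_i)=-\sum_{i<j}\chi(\mathcal G_i,\mathcal G_j)=\sum_{i<j}[\underline{\mathrm{Ext}}^1(\mathcal G_i,\mathcal G_j)].
$$
The last equality holds because $\operatorname{Hom}(G_i,G_j)=0$ for $i<j$. The rank is $d_P$ by Riemann–Roch. ∎

## 5. A digression on characteristic classes

Let $\mathbf X=\mathbf S_{I_1}\times\dots\times\mathbf S_{I_s}$. Here each $I_i$ is a finite set of polygons, of some rank $r_i$ and degree $n_i$, which is either open or has a single element. By Proposition 4.1, $X(D)$ is smooth for $\deg D$ large.

**Definition 5.1.** An *$\mathbf X$-family* over a smooth variety $T$ is a tuple $\mathcal E=(\mathcal E^1,\dots,\mathcal E^s)$ of families such that the polygons of the fibres of $\mathcal E^i$ lie in $I_i$. A *characteristic class* of degree $q$ assigns to every $\mathbf X$-family a class $c(\mathcal E)\in H^q(T)$, which depends only on the isomorphism class of $\mathcal E$ and commutes with pull-back.

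Write $\mathcal U_D$ for the universal $\mathbf X$-family over $X(D)$.

**Proposition 5.2.** *Fix $q$. For $\deg D$ large, $c\mapsto c(\mathcal U_D)$ is a bijection from the characteristic classes of degree $q$ to $H^q(X(D))$. Consequently the cohomology of $\mathbf X$ stabilizes, and $H^*(\mathbf X)$ is the ring of characteristic classes.*

The proof needs one estimate.

**Lemma 5.3.** *Let $E$ be a bundle of rank $r$, and let $a\ge0$ be an integer with $a>\mu_1(E)+2g-1$. If $\deg D\ge a$, the non-injective maps form a closed cone of codimension at least $\deg D-a+1-g$ in $\operatorname{Hom}(E,\mathcal O(D)^r)$.*

*Proof.* The cone is defined by the vanishing of the determinant. Choose an effective divisor $D_0\le D$ of degree $a$ and a point $x\in C$. By (2.5), $\operatorname{Ext}^1(E,\mathcal O(D_0-x))=0$. So some $\varphi:E\to\mathcal O(D_0)^r$ is bijective on the fibres at $x$, and hence injective.

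The linear subspace $\{f\varphi: f\in H^0(\mathcal O(D-D_0))\}$ meets the cone only at the origin. The codimension of the cone is therefore at least $h^0(\mathcal O(D-D_0))\ge\deg D-a+1-g$. ∎

*Proof of Proposition 5.2.* The sets $I_i$ are finite, so one integer $a$ serves in Lemma 5.3 for all the bundles concerned. Take any $D$ with $\deg D\ge a+g+q$ for which $X(D)$ is smooth.

Let $\mathcal E$ be an $\mathbf X$-family over $T$. By (2.5), $\bigoplus_i\underline{\mathrm{Hom}}(\mathcal E^i,\mathcal O(D)^{r_i})$ is a vector bundle on $T$. Let $T_D$ be the open subset of its total space where all $s$ maps are injective. A fibrewise injective map has flat cokernel, so taking images defines a morphism $\kappa$ in the diagram
$$
T\xleftarrow{\ \pi\ }T_D\xrightarrow{\ \kappa\ }X(D),\qquad \pi^*\mathcal E\cong\kappa^*\mathcal U_D .
$$
By Lemma 5.3, (2.2) and homotopy invariance, $\pi^*$ is bijective on $H^q$. Every characteristic class of degree $q$ therefore satisfies
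$$
c(\mathcal E)=(\pi^*)^{-1}\kappa^*\xi,\qquad\text{where }\xi=c(\mathcal U_D).
$$
This proves injectivity.

Conversely, for any $\xi\in H^q(X(D))$ the same formula defines a characteristic class $c$, since the formation of $T_D$ commutes with base change. When $\mathcal E=\mathcal U_D$, the universal inclusions give a section $\sigma$ of $\pi$ with $\kappa\sigma=\mathrm{id}$. Hence $c(\mathcal U_D)=\sigma^*\kappa^*\xi=\xi$, which proves surjectivity.

The last assertion follows because $\mathcal U_{D'}$ restricts to $\mathcal U_D$. ∎

## 6. Cohomology of a stratum

Proposition 5.2 applies to both $\mathbf S_P$ and $\mathbf X_P$. In view of Proposition 4.1 and the Künneth formula, the next statement completes part (b).

**Proposition 6.1.** *The map $\delta^*:H^*(\mathbf S_P)\to H^*(\mathbf X_P)$ is an isomorphism.*

*Proof.* On characteristic classes, $\delta^*$ is given by
$$
(\delta^*c)(\mathcal G_1,\dots,\mathcal G_s)=c(\mathcal G_1\oplus\dots\oplus\mathcal G_s).
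$$
By Lemma 4.2, an $\mathbf S_P$-family $\mathcal E$ over $T$ has a filtration $\mathcal E_1\subset\dots\subset\mathcal E_s$, compatible with pull-back, whose quotients $\mathcal G_i$ form an $\mathbf X_P$-family $\operatorname{gr}\mathcal E$. So we can define a map in the other direction by $(\operatorname{gr}^*c)(\mathcal E)=c(\operatorname{gr}\mathcal E)$. Clearly $\delta^*\operatorname{gr}^*=\mathrm{id}$.

Now consider the sheaf $\sum_iz^i\mathcal E_i[z]\subset\mathcal E[z]$ on $C\times T\times\mathbb A^1$, where $z$ is the coordinate on $\mathbb A^1$. Locally the filtration splits and this sheaf is $\bigoplus_i z^i\mathcal G_i[z]$, so it is a vector bundle. It restricts to $\mathcal E$ at each $z\ne0$ and to $\bigoplus_i\mathcal G_i$ at $z=0$. In particular it is an $\mathbf S_P$-family. Homotopy invariance gives $c(\mathcal E)=c(\bigoplus_i\mathcal G_i)$ for every $c\in H^*(\mathbf S_P)$. Thus $\operatorname{gr}^*\delta^*=\mathrm{id}$. ∎

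## 7. The Abel–Jacobi map

Let $r$ and $n$ be coprime. Then semistable bundles are stable, and $N=N(r,n)$ is a smooth projective variety carrying a Poincaré family $\mathfrak P$. Every family of stable bundles is the pull-back of $\mathfrak P$ under its classifying map, tensored with a line bundle from the base [20, Ch. 5].

For $\deg D$ large, let $\mathbb P(D)\to N$ be the bundle of lines in the vector bundle $\mathcal H_D=\underline{\mathrm{Hom}}(\mathfrak P,\mathcal O(D)^r)$. For $D\le D'$, $\mathcal H_D$ is a subbundle of $\mathcal H_{D'}$, and the ranks tend to infinity. The projective bundle formula gives $H^*(\mathbf P)=H^*(N)[x]$ for the ind-variety $\mathbf P=\{\mathbb P(D)\}$, where $x=c_1(\mathcal O(1))$. Part (d) thus reduces to the following.

**Proposition 7.1.** *The map $\vartheta$ lifts to compatible open immersions $\mathrm{Div}^{r,n}(D)^{ss}\to\mathbb P(D)$, which induce an isomorphism on stable cohomology.*

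*Proof.* Write the universal divisor as $\vartheta^*\mathfrak P\otimes L$. Its inclusion in $\mathcal O(D)^r$ makes $L$ a line subbundle of $\vartheta^*\mathcal H_D$, and this defines the lift. The lift lands in the open set of lines spanned by injective maps. On that open set, the image of the tautological map $\mathfrak P\otimes\mathcal O(-1)\to\mathcal O(D)^r$ defines an inverse morphism. By Lemma 5.3 the codimension of the complement tends to infinity with $\deg D$, and (2.2) concludes the proof. ∎

## 8. Perfection of the stratification

It remains to prove part (c). Let $I\subset\mathcal P$ be finite and open, possibly empty, and let $P$ be minimal in its complement. Then $J=I\cup\{P\}$ is open and $P$ is maximal in $J$.

**Proposition 8.1.** *For every $q$, the Gysin sequence gives an exact sequence*
$$
0\to H^{q-2d_P}(\mathbf S_P)\xrightarrow{\,i_*\,} H^q(\mathbf S_J)\to H^q(\mathbf S_I)\to0.\tag{8.1}
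$$
*Moreover, (1.3) holds.*

*Proof.* Let $D'\ge D$, with $\deg D$ large. Flag schemes commute with base change, so $S_P(D)$ is the scheme-theoretic intersection of $S_P(D')$ with $S_J(D)$. Both strata are smooth of codimension $d_P$, so the intersection is transverse and the Gysin sequences are compatible. Their terms stabilize by Proposition 5.2, so the limit sequence is exact. We must show that $i_*$ is injective.

Identify $H^*(\mathbf S_P)$ with $H^*(\mathbf X_P)$ by Proposition 6.1. By (2.1) and Proposition 4.1, $i^*i_*$ is then multiplication by the characteristic class
$$
e(\mathcal G)=\prod_{i<j}c_{\mathrm{top}}\big(\underline{\mathrm{Ext}}^1(\mathcal G_i,\mathcal G_j)\big).
$$
Suppose that $ec=0$ for a homogeneous characteristic class $c$. Let $\mathcal G$ be any $\mathbf X_P$-family, over $T$ say. Choose $M\ge\deg c+2d_P$, and define a family $\mathcal G'$ over $T'=T\times(\mathbb P^M)^s$ by $\mathcal G'_i=\mathcal G_i\otimes L_i$, where $L_i$ is the hyperplane bundle of the $i$-th projective space. In degrees up to $2M$, the ring $H^*(T')$ agrees with the polynomial ring $H^*(T)[x_1,\dots,x_s]$, where $x_i=c_1(L_i)$.

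We have
$$
\underline{\mathrm{Ext}}^1(\mathcal G'_i,\mathcal G'_j)=\underline{\mathrm{Ext}}^1(\mathcal G_i,\mathcal G_j)\otimes L_i^{-1}\otimes L_j .
$$
The top Chern class of this bundle is a monic polynomial in $x_j-x_i$, and hence is monic in $x_j$. A monic polynomial is not a zero divisor. So $e(\mathcal G')c(\mathcal G')=0$ forces $c(\mathcal G')=0$, and restriction to $T\times\{\text{point}\}$ gives $c(\mathcal G)=0$. Thus $c=0$, and (8.1) follows.

Each $\mathrm{Div}^{r,n}(D)$ equals $S_I(D)$ for all sufficiently large finite open $I$. Since inverse limits commute,
$$
H^q(\mathbf{Div}^{r,n})=\varprojlim_D\varprojlim_IH^q(S_I(D))=\varprojlim_IH^q(\mathbf S_I).
$$
One passes from a finite open set to any larger one by adding minimal polygons one at a time. By (8.1), the last inverse system is therefore constant once $I$ contains the finitely many $P$ with $2d_P\le q$. Starting from $I=\emptyset$, the same sequences show that its limit has rank $\sum_P\operatorname{rk}H^{q-2d_P}(\mathbf S_P)$. This is (1.3), and the Theorem is proved. ∎

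*Remark.* Formulae (1.1)–(1.4) hold over both $\mathbb Z/\ell$ and $\mathbb Q_\ell$, and they determine all the series involved. Hence the $\mathbb Z_\ell$-cohomology of every stratum, and of $N(r,n)$ in the coprime case, is torsion-free. Over $\mathbb C$ the corresponding statement is due to Atiyah and Bott [1].
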